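\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Hs}{{\cal H}}
\newcommand{\A}{{\cal A}}
\newcommand{\M}{{\cal M}}
\newcommand{\bH}{{\bf H}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\proof}{\smallskip\noindent\emph{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\large Local unitary collapse in AdS, and the minimal time\\ to form an eternal black hole}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We show that two copies of a CFT can be taken from the vacuum exactly to the thermofield double state by a local unitary process. The process consists of two arbitrarily small gates and a stress-tensor drive. Its duration does not depend on the temperature or on the number of degrees of freedom. In two dimensions we determine the optimal duration: it is $\pi R$, the time light takes to cross AdS. Every faster causal process stays a finite distance from the target, whatever energy or local ancillas it uses. These results hold for interacting bosonic theories obeying the standard algebraic axioms. For a free field in AdS of any dimension, we also construct a smooth local bilinear coupling that gives the exact state in any time larger than $\pi R$.
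\end{abstract}

\section{Introduction}

In the AdS/CFT correspondence, two decoupled copies of a CFT in the state $\Omega=|0\rangle\otimes|\tilde0\rangle$ describe two disconnected AdS spacetimes. The thermofield double (TFD)
\begin{equation}\label{tfd}
\Psi_\beta=Z^{-1/2}\sum_n e^{-\beta E_n/2}\,|n\rangle\otimes|\tilde n\rangle
\end{equation}
describes, at high temperature, the eternal black hole \cite{eternal,VR}. Botta Cantcheff \cite{BC} proposed the passage $\Omega\to\Psi_\beta$ as a unitary model of gravitational collapse. He observed that a unitary connecting the two states exists in finite volume. For free bulk fields he gave a Hamiltonian that realizes it, with a separate coupling for each mode. That Hamiltonian is not local, and its duration can be made arbitrarily short by rescaling the couplings.

Later work has concentrated on simple couplings and approximate preparation. Maldacena and Qi \cite{MQ} and Cottrell et al.\ \cite{CFHL} constructed coupled Hamiltonians whose ground states are close to the TFD. Maldacena and Milekhin \cite{MM} found numerically that the coupled SYK model cools to its ground state in a time independent of $N$. Khor et al.\ \cite{KLSS} found that the fidelity of the basic construction decays exponentially with system size, and improved it with a bilocal term. Their proposal assumes eigenstate thermalization and the absence of a thermal phase transition. Rigorous preparation results exist for lattice systems at high temperature \cite{RFA}, and free fields admit exact constructions mode by mode \cite{CFHL,Chap}. On the algebraic side, the Connes--St\o rmer theorem \cite{CS} implies that two unitaries in complementary regions connect any two vectors approximately \cite{LSWW}.

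Here we ask whether the collapse can be both exact and local in the interacting theory, and how long it must take. To our knowledge neither question has been answered. We obtain three results, with the radius $R$ of the boundary sphere and of AdS set to one.

\head{(i)} In any dimension, $\Psi_\beta$ is reached exactly by two gates in arbitrarily small antipodal caps, separated by a drive that acts on each copy separately.

\head{(ii)} In two dimensions, the infimum of the durations of such processes is $\pi$. No causal process of fixed duration $T<\pi$ can approximate $\Psi_\beta$ arbitrarily well.

\head{(iii)} For a free bulk field, the couplings of \cite{BC} can be replaced by one local coupling $\lambda(t)$, of any duration $T>\pi$.

\medskip
The usual light-cone argument for preparation times \cite{BHV} does not give (ii). It needs an initial state without spatial correlations, which the vacuum is not. It also stops at $\pi/2$, when the past cones of antipodal points meet.

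Section 2 describes the doubled theory, and Section 3 states the assumptions and defines local dynamics. Section 4 proves (i) and (ii). Section 5 discusses the Hawking--Page transition, and Section 6 proves (iii). Section 7 contains concluding remarks.

\section{The doubled CFT}

The CFT lives on $S^{d-1}\times\mathbb R$, with $d\ge2$, Hilbert space $\Hs$ and Hamiltonian $H$. The tilde copy is its complex conjugate \cite{TU}. We identify $\Hs^2=\Hs\otimes\widetilde\Hs$ with the Hilbert--Schmidt operators $K$ on $\Hs$, so that
\begin{equation}
(X\otimes\widetilde Y)K=XKY^\dagger,\qquad \Omega=|0\rangle\langle0|,\qquad \Psi_\beta=Z^{-1/2}e^{-\beta H/2}.
\end{equation}
The total energy is $\bH=H+\widetilde H$. We write $\langle Y\rangle=\langle\Omega,Y\Omega\rangle$.

A \emph{cap} $C$ is an open ball in $S^{d-1}$ of radius less than $\pi$; for $d=2$ it is an interval. The interior of its complement is the cap $C'$. Let $\A(C)$ be the von Neumann algebra of the causal diamond over $C$ at $t=0$. The operators of both copies in $C$ form the algebra
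\begin{equation}
\M(C)=\A(C)\otimes\widetilde{\A}(C).
\end{equation}

\section{Local dynamics in AdS/CFT$^2$}

We consider bosonic theories with the following standard properties.

\head{Assumption I.1} The algebras $\A(C)$ increase with $C$, and the conformal group acts geometrically on the algebras of diamonds. The Hamiltonian is non-negative, $\Tr\,e^{-\beta H}<\infty$ for all $\beta>0$, and $\dim\Hs=\infty$. The vacuum is the unique state of zero energy and is cyclic for each $\A(C)$. Haag duality holds, $\A(C)'=\A(C')$ (see \cite{BGL}). The split property \cite{DL} holds: if $\overline{C_1}\subset C_2$, there is a type I factor between $\A(C_1)$ and $\A(C_2)$.

\head{Assumption I.2} For $d=2$, the theory is diffeomorphism covariant \cite{KL}. There are two commuting, strongly continuous, projective positive-energy representations of the universal cover of ${\rm Diff}_+(S^1)$, acting geometrically on the two null coordinates. Their generators $L_n,\bar L_n$ have positive central charges and annihilate the vacuum for $n\ge-1$. We have $H=L_0+\bar L_0$, and $L_0-\bar L_0$ generates rotations. The unitary of a diffeomorphism supported in an interval $I$ belongs to $\A(I)$.

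\medskip
For a real smooth function $g$, the smeared stress tensor $\Theta(g)=\sum_n g_nL_n$ is essentially self-adjoint on vectors of finite energy and generates the flow of $g$ \cite{CW}. Duality, the split property and cyclicity of the vacuum pass to $\M$ by taking tensor products.

Let $C^T$ be the $T$-neighbourhood of $C$. A unitary $U$ has \emph{range at most $T$} if
\begin{equation}\label{range}
U^\dagger\M(C)U\subset\M(C^T)
\end{equation}
whenever $C^T$ is a cap. Every causal evolution of duration $T$ obeys (\ref{range}). This is the only property of the dynamics used in the lower bound.

For the construction we use a much smaller class. A \emph{local process} is a finite sequence of steps of two kinds.

\begin{itemize}
\item A \emph{gate} is a unitary in $\M(C)$. It is generated by a bounded Hamiltonian in $\M(C)$, and we assign it a duration equal to the diameter of $C$.
\item A \emph{drive} is evolution generated by the stress tensors, with speed at most one. This means free evolution or the flow of a conformal Killing field of the sphere. For $d=2$ we also allow any smooth velocity fields, bounded by one, for the right- and left-movers.
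\end{itemize}

Each step has range at most its duration, and ranges add. The same therefore holds for the whole process.

\subsection{Two preliminary facts}

The first is the Reeh--Schlieder property of the TFD, proved by the usual argument.

\head{Lemma 1.} \emph{$\Psi_\beta$ is cyclic for every $\M(C)$.}

\proof Let $\zeta\perp\M(C)\Psi_\beta$. Take $Y_i\in\M(C_0)$ with $\overline{C_0}\subset C$, and let $Y_i(t)$ be their time translates under $\bH$. The function $\langle\zeta,Y_1(t_1)\cdots Y_n(t_n)\Psi_\beta\rangle$ vanishes for small real $t_i$. It extends analytically to $0<{\rm Im}\,t_1<\dots<{\rm Im}\,t_n<\beta/4$, because $\Psi_\beta$ is in the domain of $e^{a\bH}$ for $a<\beta/4$. Hence it vanishes for all real $t_i$.

It remains to see that the time translates of $\M(C_0)$ act irreducibly. If $X$ commutes with them, then $\langle XY(t)\rangle=\langle Y(t)X\rangle$. The two sides have frequencies of opposite signs, so they are constant. By cyclicity $X\Omega$ has zero energy. It is therefore a multiple of $\Omega$, and $X$ is a scalar. Thus $\zeta=0$. \done

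The second is the classical fact behind antilocality \cite{SG}.

\head{Lemma 2.} \emph{Let a bounded function on the circle vanish on an arc. If its Fourier coefficients decay exponentially as $n\to+\infty$, or as $n\to-\infty$, then it is zero.}

\proof The decaying half of the Fourier series is holomorphic near the circle. The other half is the boundary value, from one side, of a function in the Hardy class. Their sum is the boundary value of a function holomorphic in an annulus. This boundary value vanishes on an arc, so the function is zero by Schwarz reflection. \done

\section{Collapse}

Let $N$ and $S$ be the caps of radius $\delta<\pi/2$ about the north and south poles.

\head{Theorem 1.} \emph{For every $0<\beta<\infty$ there are gates $u\in\M(N)$ and $v\in\M(S)$ such that}
\begin{equation}\label{main}
\Psi_\beta=v\,W\,u\,\Omega .
\end{equation}
\emph{The drive $W$ acts on each copy separately and does not depend on $\beta$. The total duration may be any number larger than $4\delta+2\log\cot(\delta/2)$. For $d=2$ it may be taken to be $\pi+4\delta$.}

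\medskip
In the converse we allow \emph{ancillas}. These are finitely many systems of any dimension, located at points of the circle and starting in a product $\alpha$ of pure states. The algebra $\M(I)$ in (\ref{range}) then includes the ancillas in $I$. This covers local baths, and measurements with causal feedback.

\head{Theorem 2.} \emph{Let $d=2$, $0<\beta<\infty$ and $T<\pi$. There is an $\epsilon>0$, depending only on $T$, $\beta$ and the CFT, such that}
\begin{equation}
\|\,U(\Omega\otimes\alpha)-\Psi_\beta\otimes\alpha'\,\|\ge\epsilon
\end{equation}
\emph{for every choice of ancillas, every $U$ of range at most $T$, and every unit vector $\alpha'$.}

\medskip
Let $T_\epsilon$ be the infimum of the durations of local processes that end within $\epsilon$ of $\Psi_\beta$. Restoring $R$, the two theorems give, for $d=2$ and all $\beta$,
\begin{equation}\label{sharp}
T_0=\lim_{\epsilon\to0}T_\epsilon=\pi R .
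\end{equation}

\subsection{Two gates suffice}

The idea is to find an intermediate state that agrees with the driven vacuum near one pole and with the TFD away from it. Uhlmann's theorem \cite{Uhl} then connects it to both. The split property supplies such states, as in the theory of local preparation \cite{DL,Wer}. In general, however, the connecting operators are only isometries. The next lemma makes them unitary.

\head{Lemma 3.} \emph{Let $\Hs_a,\Hs_b,\Hs_c$ be separable and infinite-dimensional. Let $\sigma$ and $\rho$ be density matrices without kernel on $\Hs_b$ and $\Hs_c$. There is a vector $\chi\in\Hs_a\otimes\Hs_b\otimes\Hs_c$ with marginals $\sigma$ and $\rho$ that is cyclic for $B(\Hs_b)$ and cyclic for $B(\Hs_c)$.}

\proof Let ${\cal X}$ be the set of vectors with these marginals. It is closed, hence a complete metric space. It is not empty, since $\Hs_a$ can hold purifications of both $\sigma$ and $\rho$.

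Write $\rho=\sum_k\rho_k|k\rangle\langle k|$ and $\sigma=\sum_j\sigma_j|j\rangle\langle j|$, and fix a basis of $\Hs_a$. For $\chi\in{\cal X}$ the vectors
\begin{equation}\label{schmidt}
e_k(\chi)=\rho_k^{-1/2}\langle k|\chi\rangle\in\Hs_a\otimes\Hs_b
\end{equation}
are orthonormal and depend continuously on $\chi$. They are complete exactly when $\chi$ is cyclic for $B(\Hs_c)$. For a product basis vector $\xi\in\Hs_a\otimes\Hs_b$ and $\eta>0$, the set
\[
{\cal G}(\xi,\eta)=\Big\{\chi\in{\cal X}:\ \sum_k|\langle e_k(\chi),\xi\rangle|^2>1-\eta\Big\}
\]
is open. We show that it is dense. The same then holds with $b$ and $c$ exchanged, and Baire's theorem gives the lemma.

Fix $\chi\in{\cal X}$ and $n$. Let $P_m$, $Q_m$, $\Pi_n$ project on the first $m$, $m$, $n$ basis vectors of $\Hs_a$, $\Hs_b$, $\Hs_c$, and put
\[
\chi_m=\sqrt{1-1/m}\;(P_m\otimes Q_m\otimes\Pi_n)\,\chi .
\]
Its marginals are bounded by $(1-1/m)Q_m\sigma$ and $\Pi_n\rho$. Let $K_m$ be the span of the vectors $\langle k|\chi_m\rangle$, $k\le n$. For large $m$, the range of $P_m\otimes Q_m$ contains $\xi$ and has dimension larger than $n$. Choose in it a unit vector $e\perp K_m$ with $\xi\in K_m\oplus\mathbb Ce$. Choose also $l>n$ so large that $\rho_l\le m^{-1}\min_{j\le m}\sigma_j$, and set
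\[
\chi_m'=\chi_m+\sqrt{\rho_l}\;e\otimes|l\rangle .
\]
The cross terms drop out of the marginal on $c$ because $e\perp K_m$, and out of the marginal on $b$ because $l>n$. The marginals of $\chi_m'$ are therefore bounded by $\sigma$ and $\rho$.

The two deficits $\sigma'$ and $\rho'$ are positive and have the same trace $\tau>0$. Also $\rho'|l\rangle=0$. Let $r$ be a purification of $\sigma'\otimes\rho'/\tau$ that uses only $(1-P_m)\Hs_a$. Then $\chi^{(m)}=\chi_m'+r$ lies in ${\cal X}$, and $e_l(\chi^{(m)})=e$.

Now let $m\to\infty$. We have $\chi_m\to\Pi_n\chi$, so $\langle k|\rho'|k\rangle\to0$ and $e_k(\chi^{(m)})\to e_k(\chi)$ for $k\le n$. The projector on $K_m$ converges to the projector on the span of $e_1(\chi),\dots,e_n(\chi)$. Since $\xi\in K_m\oplus\mathbb Ce$,
\[
\sum_{k\le n}|\langle e_k(\chi^{(m)}),\xi\rangle|^2+|\langle e,\xi\rangle|^2\to1 .
\]
Thus $\chi^{(m)}\in{\cal G}(\xi,\eta)$ for large $m$. Finally, $\chi^{(m)}-\chi_m$ is orthogonal to $\chi_m$, so
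\[
\limsup_m\|\chi^{(m)}-\chi\|\le2\Big(\sum_{k>n}\rho_k\Big)^{1/2}.
\]
This is arbitrarily small for large $n$. \done

\noindent\emph{Proof of Theorem 1.} We choose the drive so that it carries $N$ onto a cap $A$ of radius larger than $\pi-\delta$. In any dimension, take the conformal Killing field $\sin\theta\,\partial_\theta$, where $\theta$ is the polar angle. In a time $s$ its flow multiplies $\tan(\theta/2)$ by $e^s$, so any $s>2\log\cot(\delta/2)$ will do. For $d=2$, give all movers the velocity $w(x)$, where $w$ is smooth and odd, $0\le w\le1$ on $[0,\pi]$, and $w=1$ on $[\delta/2,\pi-\delta/2]$. A time $\pi$ then suffices. In both cases
\[
W\M(N)W^\dagger=\M(A).
\]
The vector $\psi=W\Omega$ is cyclic for every cap, since $W$ permutes the cap algebras.

The caps $A'$ and $S'$ have disjoint closures. Enlarge them slightly, keeping them disjoint from each other and from a third cap $C$. Apply the split property to each enlargement, and tensor with the tilde copy. This gives two commuting type I factors, and hence a decomposition $\Hs^2=\Hs_a\otimes\Hs_b\otimes\Hs_c$ with
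\[
\M(C)\subset B(\Hs_a),\qquad \M(S')\subset B(\Hs_b),\qquad \M(A')\subset B(\Hs_c).
\]
Each of these three algebras has a cyclic vector, so each space is infinite-dimensional. By Haag duality,
\begin{equation}\label{dual}
B(\Hs_a\otimes\Hs_b)\subset\M(A),\qquad B(\Hs_a\otimes\Hs_c)\subset\M(S).
\end{equation}

Let $\rho$ be the marginal of $\psi$ on $c$, and let $\sigma$ be the marginal of $\Psi_\beta$ on $b$. Both vectors are cyclic for $B(\Hs_a)$, by Lemma 1 in the second case, so $\rho$ and $\sigma$ have no kernel. Take $\chi$ from Lemma 3.

Both $\psi$ and $\chi$ are cyclic for $B(\Hs_c)$. Therefore $e_k(\psi)\mapsto e_k(\chi)$ defines a unitary $u'$ on $\Hs_a\otimes\Hs_b$, and $u'\psi=\chi$. Exchanging $b$ and $c$ gives a unitary $v$ on $\Hs_a\otimes\Hs_c$ with $v\chi=\Psi_\beta$. By (\ref{dual}), $v\in\M(S)$ and $u=W^\dagger u'W\in\M(N)$. This proves (\ref{main}). Each gate lasts $2\delta$. \done

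The process has three stages.

\head{S1} The gate $u$ couples the two copies in $N$. Outside $N$ the state is still the vacuum.

\head{S2} The drive stretches $N$ until it covers all of the sphere except a small cap at the south pole. The state is now exactly the TFD outside $S$.

\head{S3} The gate $v$ corrects the state in $S$.

\medskip
Stress-tensor drives have been used before to prepare states of a CFT \cite{NTT}. For $d=2$ ours can be given a positive lapse, by using the velocities $(1-\eta)w\pm\eta$. This is evolution in the metric $-\eta^2dt^2+(dx-(1-\eta)w\,dt)^2$, whose light cones lie inside those of the cylinder. For small $\eta$, $W\M(N)W^\dagger$ still contains the algebra of a cap of radius larger than $\pi-\delta$, and the proof goes through.

\head{Remark.} With three auxiliary qubits the gates become explicit, and the two CFTs interact only once. The decomposition above is the doubling of a decomposition of $\Hs$, and $\rho=\rho_1\otimes\tilde\rho_1$. In a single copy, let $V\in\A(S)$ be an isometry of $\Hs_a\otimes\Hs_c$ that stores its input in one tensor factor of $\Hs_a$ and prepares a purification of $\rho_1$ on the remaining factor and $\Hs_c$. Then $\chi=(V\otimes\widetilde V)\Psi_\beta$ has marginal $\rho$ on $c$. The map $u':e_k(\psi)\mapsto e_k(\chi)$ is an isometry, and
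\[
\Psi_\beta=(V^\dagger\otimes\widetilde V^\dagger)\,u'\,W\Omega .
\]
Each of the three isometries $J=u',V,\widetilde V$ is implemented by the unitary
\[
\begin{pmatrix}J&1-JJ^\dagger\\0&J^\dagger\end{pmatrix}
\]
or its adjoint, acting with a qubit that returns to its initial state. All the interaction between the copies, and all the dependence on $\beta$, is then in the first gate.

\subsection{No faster process exists}

Let $d=2$ and fix $\ell>0$ with $T+\ell<\pi$. Call an interval \emph{short} if its length is at most $\ell$. The doubled theory has four representations of the diffeomorphism group. Call a bounded operator \emph{chiral} if it lies in the von Neumann algebra generated, in one of these representations, by the diffeomorphisms supported in a short interval. We write $L$ for the zero mode of that representation. The four operators $L$ add up to $\bH$.

In this subsection $Y(y)$ is the operator $Y$ rotated by $y$, and
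\[
Y_m=\int_0^{2\pi}\frac{dy}{2\pi}\,e^{imy}\,Y(y).
\]
A chiral $Y$ commutes with the other three zero modes, so rotations act on it as $e^{\pm iyL}$. Hence $Y_m$ lowers the energy by $\varsigma m$, for a sign $\varsigma$ fixed by the representation. In particular $Y_0$ commutes with $\bH$, and
\begin{equation}\label{vac}
Y_m\Omega=0\quad(\varsigma m>0),\qquad Y_0\Omega=\langle Y\rangle\,\Omega .
\end{equation}
We orient the circle so that $\varsigma=+$ for the representation $L_n$ of the first copy.

The next lemma says that the second relation in (\ref{vac}) identifies the vacuum, with no assumption on the energy.

\head{Lemma 4.} \emph{Let $\xi_j\in\Hs^2$ satisfy $\|\xi_j\|\le1$ and $(Y_0-\langle Y\rangle)\xi_j\to0$ for every chiral $Y$. Then $\xi_j-\langle\Omega,\xi_j\rangle\Omega\to0$.}

\proof We first show that no weight escapes to high energy. For a chiral unitary $V$, the hypothesis gives
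\begin{equation}\label{avg}
\int\frac{dy}{2\pi}\|(V(y)-1)\xi_j\|^2=2\|\xi_j\|^2-2\,{\rm Re}\langle\xi_j,V_0\xi_j\rangle
=\|(V-1)\Omega\|^2\|\xi_j\|^2+o(1).
\end{equation}
Take a smooth partition of unity $p_1,\dots,p_M$ on the circle, with supports in intervals of length $\ell/2$. Put $\gamma_k(x)=x+s\,(p_1+\dots+p_k)(x)$ and $\gamma_0(x)=x$. For small $s$ these are diffeomorphisms, and $\gamma_M$ is the rotation by $s$. Each $\gamma_k\circ\gamma_{k-1}^{-1}$ is supported in a short interval and tends to the identity as $s\to0$. Consequently
\[
e^{isL}=\kappa\,V_M\cdots V_1 ,\qquad|\kappa|=1,
\]
with chiral unitaries $V_k$. Choose their phases so that $\langle V_k\rangle\ge0$. Then $\eta(s)=\sum_k\|(V_k-1)\Omega\|$ tends to zero with $s$. Acting on $\Omega$ shows that $|\kappa-1|\le\eta(s)$.

Since $e^{isL}$ commutes with rotations, it also equals $\kappa V_M(y)\cdots V_1(y)$ for every $y$. The triangle inequality, averaged over $y$, and (\ref{avg}) give
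\[
\limsup_j\|(e^{isL}-1)\xi_j\|\le2\eta(s).
\]
Multiplying the four factors, the same holds for $e^{is\bH}$ with another bound that tends to zero with $s$. Average over $|s|\le s_0$. By Fatou's lemma,
\[
\limsup_j\Big\|\Big(1-\frac{\sin s_0\bH}{s_0\bH}\Big)\xi_j\Big\|\to0\qquad(s_0\to0).
\]
The operator in brackets is at least $1/2$ at energies above $2/s_0$. The part of $\xi_j$ above a sufficiently large fixed energy is therefore as small as we wish, for large $j$.

Below that energy there are finitely many eigenspaces of $\bH$, each of finite dimension. Let $\zeta$ be a limit point of the components of $\xi_j$ in one of them. Since $Y_0$ commutes with $\bH$, we have $Y_0\zeta=\langle Y\rangle\zeta$. Take $Y=e^{is\Theta(g)}$, where $g$ has mean one and is supported in a short interval. The rotation average of $\Theta(g)$ is $L$. Differentiating $\langle\zeta,Y_0\zeta\rangle$ at $s=0$ gives
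\[
\langle\zeta,L\zeta\rangle=\langle\Theta(g)\rangle\,\|\zeta\|^2=0 .
\]
This holds for all four $L$, so $\zeta=0$ unless the energy is zero. \done

\noindent\emph{Proof of Theorem 2.} Suppose there are $U_j$ of range at most $T$, with initial vectors $\Omega_j=\Omega\otimes\alpha_j$, such that $U_j\Omega_j-\Psi_\beta\otimes\alpha'_j\to0$.

\smallskip
\emph{The thermal relation.} Let $X=e^{is\Theta(g)}$ in the representation $L_n$ of the first copy, with $g$ a narrow positive bump at the origin. Let $X^r(x)$ be right multiplication by $X(x)$. This is an operator of the tilde copy, localized near $x$. Since $X_n$ lowers $H$ by $n$,
\begin{equation}\label{kms}
X_n\Psi_\beta=q^nX^r_n\Psi_\beta,\qquad q=e^{-\beta/2}.
\end{equation}
Put $A(x)=U_j^\dagger X(x)U_j$ and $B(x)=U_j^\dagger X^r(x)U_j$, leaving the index $j$ implicit. Both are localized within $T+\ell/2$ of $x$. By (\ref{kms}), for each $n$,
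\begin{equation}\label{kms2}
(A_n-q^nB_n)\,\Omega_j\to0 .
\end{equation}

\smallskip
\emph{The commutators vanish in the limit.} Let $Y$ be chiral and centred at the origin, and let $Z_j$ be any unit vectors. The functions
\[
\langle Z_j,[A(x),Y(y)]\,\Omega_j\rangle,\qquad\langle Z_j,[B(x),Y(y)]\,\Omega_j\rangle
\]
are uniformly bounded, and vanish when ${\rm dist}(x,y)>T+\ell$. Along a subsequence they have weak-$*$ limits $F$ and $G$ in $L^\infty(S^1\times S^1)$, with the same support property. Their Fourier coefficients $F_{nm}$ and $G_{nm}$ are bounded. For $\varsigma m>0$, only one term of each commutator survives, by (\ref{vac}). Then (\ref{kms2}) gives
\begin{equation}\label{rel}
F_{nm}=q^nG_{nm}\qquad(\varsigma m>0).
\end{equation}
For each integer $k$ define
\[
f_k(z)=\int\frac{dx}{2\pi}\,e^{ikx}F(x,x+z)=\sum_mF_{k-m,m}\,e^{-imz},
\]
and define $g_k$ in the same way from $G$. Both vanish near $z=\pi$, because $T+\ell<\pi$.

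If $\varsigma=-$, then $F_{k-m,m}=q^{k-m}G_{k-m,m}$ decays exponentially as $m\to-\infty$. Lemma 2 gives $f_k=0$.

If $\varsigma=+$, then $G_{k-m,m}=q^{m-k}F_{k-m,m}$ decays exponentially as $m\to+\infty$, so $g_k=0$. By (\ref{rel}), $F_{k-m,m}=0$ for $m>0$. A second use of Lemma 2 gives $f_k=0$.

In both cases $F=0$. The vectors $Z_j$ and the subsequence were arbitrary, so $[A_n,Y_0]\Omega_j\to0$ in norm. Fix $n\neq0$ and put $\xi_j=A_n\Omega_j$. By (\ref{vac}),
\begin{equation}\label{test}
(Y_0-\langle Y\rangle)\,\xi_j\to0
\end{equation}
for every chiral $Y$. The centring of $Y$ is irrelevant here, since it does not affect $Y_0$.

\smallskip
\emph{The ancillas are not excited.} Divide the circle into finitely many fixed cells, each inside a short interval. For one cell, let $1-Q$ project on the initial state of the ancillas in it, so that $Q\Omega_j=0$. The function $\langle Z_j,QA(x)\Omega_j\rangle$ vanishes on a fixed arc opposite the cell. By (\ref{kms2}), the Fourier coefficients of any weak-$*$ limit are at most $q^m$ in modulus for $m>0$. Lemma 2 shows that the limit is zero, so $Q\xi_j\to0$. This holds for every cell. Hence $\xi_j=\xi_j'\otimes\alpha_j+o(1)$, with $\xi'_j\in\Hs^2$ and $\|\xi'_j\|\le1$.

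\smallskip
\emph{The contradiction.} By (\ref{test}) and Lemma 4, $\xi_j$ is asymptotically a multiple of $\Omega_j$. Applying $U_j$, we find that $X_n\Psi_\beta$ is a multiple of $\Psi_\beta$. It is also orthogonal to $\Psi_\beta$, because $X_n$ changes the energy. So $X_ne^{-\beta H/2}=0$, and $X_n=0$ for every $n\ne0$.

It follows that $e^{is\Theta(g)}\Omega$ is a multiple of $\Omega$ for all $s$, and so is $\Theta(g)\Omega$. But $\Theta(g)\Omega$ has the component $g_{-2}L_{-2}\Omega$, whose squared norm is $c\,|g_{-2}|^2/2>0$. \done

\section{Hawking--Page transition}

The probability of finding the two disconnected vacua in the TFD is $|\langle\Omega,\Psi_\beta\rangle|^2=1/Z$. Consider two-dimensional theories with large $c=\bar c$ and a sparse light spectrum. With the vacuum energy subtracted, and for fixed $\beta\ne2\pi$, one has \cite{HKS}
\[
\log Z=\frac{c}{12}\max\Big(0,\frac{4\pi^2}{\beta}-\beta\Big)+O(1).
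\]
The probability is of order one for $\beta>2\pi$, and exponentially small in $c$ for $\beta<2\pi$. In the second range the target is the eternal BTZ black hole.

The minimal time (\ref{sharp}) is the same on both sides of the transition. The process of Theorem 1 is not adiabatic and needs no spectral gap, so the transition does not obstruct it. The constant $\epsilon$ of Theorem 2 must depend on the temperature. Doing nothing already gives the error $(2-2Z^{-1/2})^{1/2}$, which tends to zero as $\beta\to\infty$.

\section{Bulk fields}

The gates of Section 4 are general local operators. In the free-field model of \cite{BC}, a bilinear coupling is enough. The TFD of a free field describes entangled matter on two thermal AdS spaces, without backreaction.

Take a real scalar of mass $m$ on global AdS$_{d+1}$. Its normal frequencies are $\omega_n=\Delta+n$, with $\Delta>0$ and $n=0,1,\dots$, each with finite multiplicity. Let $p$ and $\tilde p$ be the momentum densities conjugate to $\phi$ and $\tilde\phi$. We consider
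\begin{equation}\label{ham}
H(t)=H+\widetilde H+\lambda(t)\int d^dx\,\big(\phi\,\tilde p+p\,\tilde\phi\big),
\end{equation}
with $\lambda$ real, smooth and supported in $[-T,0]$. In a real basis of modes, the integral is $i\sum(a^\dagger\tilde a^\dagger-a\tilde a)$. This is the Bogoliubov generator of \cite{BC}, with the same coefficient for all modes.

We define the evolution by the Heisenberg equations. For $\phi_\pm=(\phi\pm\tilde\phi)/\sqrt2$ they read
\[
\big[\,\Box-m^2+|g^{tt}|\,(\lambda^2\pm\dot\lambda)\,\big]\phi_\pm=0 .
\]
The coupling is thus a local mass term, and it leaves the light cones unchanged.

\head{Theorem 3.} \emph{For every $0<\beta<\infty$ and $T>\pi$, there is a $\lambda$ for which (\ref{ham}) takes the vacuum at $t=-T$ exactly to the TFD at $t=0$. For $T<\pi$ there is none.}

\medskip
Quenches of free fields were treated as scattering problems in \cite{MPS}, and pulses of finite duration were designed from band-limited scattering data in \cite{Wahls}. What is needed here in addition is to fix the modulus and phase of the squeezing at all the frequencies at once.

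\proof A mode of frequency $\omega$ obeys $\dot a=-i\omega a+\lambda\tilde a^\dagger$ and $\dot{\tilde a}^\dagger=i\omega\tilde a^\dagger+\lambda a$. This is the defocusing Zakharov--Shabat system. With the free phases removed,
\[
a_{\rm out}=\mu\,a_{\rm in}+\nu\,\tilde a^\dagger_{\rm in},\qquad
\tilde a_{\rm out}=\mu\,\tilde a_{\rm in}+\nu\,a^\dagger_{\rm in},\qquad|\mu|^2-|\nu|^2=1 .
\]
To first order, $\nu(\omega)=\int\lambda(t)e^{2i\omega t}dt$. We use the following known facts about this system \cite{FT,KM}.

\begin{itemize}
\item[(a)] Extended to complex potentials, $\lambda\mapsto\nu$ is a bijection of the Schwartz space. The potential is real exactly when $\nu(-\omega)=\overline{\nu(\omega)}$.
\item[(b)] Writing $\nu(\omega)=\int\check\nu(t)e^{2i\omega t}dt$, the function $\lambda$ vanishes outside $[-T,0]$ exactly when $\check\nu$ does.
\item[(c)] One has $\mu=(1+|\nu|^2)^{1/2}e^{i\vartheta[\nu]}$, where
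\[
\vartheta[\nu](\omega)=\frac1{2\pi}\,{\rm P}\!\!\int\frac{\log(1+|\nu(\omega')|^2)}{\omega-\omega'}\,d\omega' .
\]
\end{itemize}

The TFD is the state annihilated by $a-e^{-\beta\omega/2}\tilde a^\dagger$ and $\tilde a-e^{-\beta\omega/2}a^\dagger$ for every mode. It is the final state exactly when $\nu/\bar\mu=e^{-\beta\omega/2}$ at every $\omega_n$. By (c), this means
\begin{equation}\label{interp}
\nu(\omega_n)=s_n\,e^{-i\vartheta[\nu](\omega_n)},\qquad s_n=(e^{\beta\omega_n}-1)^{-1/2}.
\end{equation}

Suppose $T<\pi$. The numbers $\nu(\Delta+n)$, $n\in\mathbb Z$, are the Fourier coefficients of $e^{2i\Delta t}\check\nu(t)$ on a circle of length $\pi$. By (b), this function vanishes on an arc. By (\ref{interp}), its coefficients decay exponentially as $n\to+\infty$. Lemma 2 gives $\nu=0$, which contradicts $s_n>0$.

Now let $T>\pi$. The even entire function
\[
E(\omega)=\frac1{\Gamma(\Delta+\omega)\,\Gamma(\Delta-\omega)}
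\]
has simple zeros exactly at $\pm\omega_n$, and $|E'(\omega_n)|=n!/\Gamma(2\Delta+n)$. By the reflection formula and Stirling's formula, it is bounded by a polynomial times $e^{\pi|{\rm Im}\,\omega|}$. Choose a real even Schwartz function $h$ of exponential type at most $T-\pi$, with $h(0)=1$. For $\kappa=\pm\omega_n$ put
\[
G_\kappa(\omega)=e^{-iT(\omega-\kappa)}\,h(\omega-\kappa)\,\frac{E(\omega)}{E'(\kappa)\,(\omega-\kappa)} .
\]
This function equals one at $\kappa$ and vanishes at the other zeros of $E$. On the real axis, $G_{-\kappa}(-\omega)=\overline{G_\kappa(\omega)}$. By the Paley--Wiener theorem, $\check G_\kappa$ is supported in $[-T,0]$. By Cauchy's estimates, each Schwartz seminorm of $G_\kappa$ grows at most polynomially with $|\kappa|$.

For a real sequence $\varphi=(\varphi_n)$ define
\[
\nu_\varphi=\sum_ns_n\big(e^{-i\varphi_n}G_{\omega_n}+e^{i\varphi_n}G_{-\omega_n}\big).
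\]
The $s_n$ decay exponentially, so the sum converges in the Schwartz space, uniformly in $\varphi$. The $\nu_\varphi$ therefore form a bounded set, and depend continuously on $\varphi$ in the product topology. It follows that
\[
\Phi_n(\varphi)=\vartheta[\nu_\varphi](\omega_n)
\]
is continuous, and bounded by a constant $M$ independent of $n$ and $\varphi$.

Thus $\Phi$ maps the compact convex set $[-M,M]^{\mathbb N}$ continuously into itself. By the Schauder--Tychonoff theorem it has a fixed point $\varphi$. Since $\nu_\varphi(\omega_n)=s_ne^{-i\varphi_n}$, the function $\nu_\varphi$ solves (\ref{interp}). By (a) and (b), it comes from a real smooth $\lambda$ supported in $[-T,0]$. \done

The sum of $|\nu|^2$ over all modes is finite, so the complete evolution is implemented by a unitary on Fock space. The same $\lambda$ serves for every scalar whose dimension exceeds $\Delta$ by a non-negative integer.

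\section{Concluding remarks}

The unitary collapse proposed in \cite{BC} can be realized exactly by local dynamics in the interacting theory, at finite $N$ and at any temperature. In two dimensions its minimal duration is the AdS crossing time. The lower bound comes from chirality and the thermal relation (\ref{kms}), which together force the evolution to connect antipodal points.

The results have several limits. We have no bound on the complexity of the two gates, or on the energy of the intermediate state. Theorem 1 therefore does not replace the methods of \cite{MQ,CFHL,KLSS}, whose merit is the simplicity of their couplings. The constant $\epsilon$ in Theorem 2 is obtained by compactness, and we have not estimated it or shown it to be uniform in $c$. Theories with fermionic operators would need graded versions of the arguments, which we have not given.

For interacting theories with $d>2$ we have only the upper bound. Theorem 3 suggests that $\pi R$ may be the optimal time there as well, but this remains open.

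\end{document}
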